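# Persistence and classification of localized structures beyond an essential instability

Claude

*Autonomous unpublished manuscript*

## Abstract

A travelling pulse or front becomes essentially unstable when the medium at infinity starts to form patterns. For general semilinear parabolic systems, we study all solutions in a fixed $L^\infty$-neighbourhood of such a wave. If the wave is spectrally stable in an exponentially weighted space, we prove in every space dimension that it is nonlinearly stable at threshold if and only if its rest states are. It then survives for all time beyond threshold, however disordered the medium becomes, and the nearby entire solutions are parametrized by a position and a small entire solution of the medium. On the line we obtain the bound $\mathcal O(|\mu|^{1/2}+t^{-1/2})$ near Turing, Hopf and wave instabilities, also for pulses that no exponential weight can stabilize. This requires a sign condition on the Landau coefficients, and a counterexample shows that the condition cannot be dropped.

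# 1 Introduction

A pulse running along a nerve or a fibre carries information only as long as it keeps its shape. When the surrounding medium is exponentially stable, this follows from spectral stability [Sat76, Hen81]. The present paper is about media that have just lost their stability and fill with patterns of small amplitude.

Sandstede and Scheel [SS99, SS00, SS01] showed that such an *essential instability* creates modulated waves, which travel through a periodic pattern. Gallay, Schneider and Uecker [GSU04] proved the nonlinear stability of these waves for the model

$$\partial_tu=\partial_x^2u+\tfrac12(u-c_0)(1-u^2)+v,\qquad \partial_tv=-(1+\partial_x^2)^2v+\mu v-v^3-\gamma vF(u).\tag{1}$$

Their perturbations decay exponentially ahead of the wave and have a size depending on $\mu$. The medium ahead must therefore be prepared in a perfect, stable, periodic state. An unstable medium left to itself is not in such a state. It contains defects, and after an oscillatory instability it may be chaotic.

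More is known if only the state *behind* a front destabilizes. This case was settled for a model in [GS07], and for Turing and Hopf instabilities of general reaction-diffusion systems by Beck, Ghazaryan and Sandstede [BGS09]; see [Gar21] for a pulled front. There the perturbation dies out near the front. A pulse, in contrast, keeps running into the unstable medium.

We answer the following questions, without assuming that the perturbations are localized or that any pattern is stable.

1. *Does the wave survive?* If it outruns the marginal modes, it is stable at threshold exactly when the medium is. It then persists beyond threshold, and in weakly inhomogeneous media (Theorems 2.2 and 2.3).
2. *What bifurcates?* Under the same condition, there is exactly one solution for each position and each small entire solution of the medium ahead, and nothing else (Theorem 2.4).
3. *How large is the distortion, and what if the pulse is slower than some marginal mode?* On the line the distortion is $\mathcal O(|\mu|^{1/2})$ in both situations, provided different modes do not amplify each other (Theorem 2.6). If they do, however weakly, a spectrally stable pulse in a nonlinearly stable medium can be unstable (Theorem 2.7).

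Several of our tools are borrowed. Combining a weighted with an unweighted norm goes back to [PW94] and is used in [GSU04, GS07, BGS09]. Mode filters and global bounds through the Ginzburg-Landau equation are due to Schneider [Sch94], and weighted energy estimates appear in [CE90, MS95]. Deriving estimates from Liouville theorems by rescaling is the method of [GS81].

Two further ingredients drive the proofs. We subtract from the solution an exact nonlinear solution of the medium, which removes the need for localization. We also treat the wave as a moving source which, on the Ginzburg-Landau scale, meets each wave packet at a single instant.

# 2 Main Results

We consider

$$\partial_tU=L(\nabla)U+f(U,\mu),\qquad x\in\mathbb R^d,\quad U\in\mathbb R^m,\tag{2}$$

where $f$ is smooth, $\mu$ is a vector of parameters, and the threshold is $\mu=0$. The real differential operator $L$ is block diagonal, has constant coefficients, and has no term of order zero. Each block is parabolic: for $k\ne0$, the eigenvalues of its principal symbol have negative real part. The blocks may have different orders, so both reaction-diffusion systems and (1) are included.

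**Notation.** $X$ is the space of bounded uniformly continuous functions, with norm $\|\cdot\|_\infty$ and distance $\operatorname{dist}$. We set $X_\beta=\{v\mid e^{\beta\xi_1}v\in X\}$ and $\|v\|_\beta=\|e^{\beta\xi_1}v\|_\infty$. The space $Y$ consists of those $v$ with $v,\nabla v\in X_\beta$, and $\|v\|_Y=\|v\|_\beta+\|\nabla v\|_\beta$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$. A solution is *entire* if it is defined for $t\in\mathbb R$, and *ancient* if it is defined for $t\le0$.

**(H1)** For $\mu=0$, (2) has a nonconstant travelling wave $h(x-ct)$. Either $h\to0$ at infinity (a *pulse*), or $d=1$ and $h$ has limits $h(+\infty)=0\ne h(-\infty)$ (a *front*). For some $\beta>0$, $h$ and all its derivatives lie in $X\cap X_\beta$.

The limits of $h$ are the *rest states*. We put

$$\mathcal M=\{h(\cdot-a)\mid a\in\mathbb R^d\},\qquad \Lambda=L+c\cdot\nabla+f_U(h,0).$$

**(H2)** In $X_\beta$, the spectrum of $\Lambda$ lies in $\{\Re\lambda<0\}$, except for an isolated eigenvalue $0$ whose spectral subspace is spanned by $\partial_1h,\dots,\partial_dh$.

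We write the spectral projection as $\Pi v=\ell(v)\cdot\nabla h$. Hypothesis (H2) allows essential spectrum on the imaginary axis in $X$, provided the wave leaves the corresponding modes behind.

**Definition 2.1** *A set $\mathcal S\subset X$ is called* stable *if, for $\mu=0$ and some $\delta_0>0$, all solutions with $\operatorname{dist}(U(0),\mathcal S)\le\delta\le\delta_0$ are global and satisfy $\operatorname{dist}(U(t),\mathcal S)\le b(\delta,t)$. Here $b$ is nondecreasing in $\delta$ and nonincreasing in $t$, with $b(\delta,0)\to0$ as $\delta\to0$ and $b(\delta_0,t)\to0$ as $t\to\infty$.*

This is uniform asymptotic stability, with no rate prescribed. For a rest state, it expresses that the bifurcation of the medium is supercritical.

**Theorem 2.2** *Assume (H1). If $\mathcal M$ is stable, so are the rest states. Conversely, if (H2) holds and the rest states are stable, then $\mathcal M$ is stable.*

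**Proof.** See section 4.3. □

Lyapunov stability of the rest states would not be enough, as the Burgers shock shows; compare [dRvW26, section 1].

Next we pass the threshold, and allow inhomogeneities and arbitrarily many pulses. For a finite or infinite family $Q=(q_j)$ of points, let $\operatorname{sep}Q=\inf_{i\ne j}|q_i-q_j|$. Let $H_Q(x)=h(x-q_j)$, where $q_j$ is a point of $Q$ nearest to $x$, and let $H_\emptyset=0$. For a front, $Q$ has at most one point.

**Theorem 2.3** *Assume (H1) and that $\mathcal M$ is stable. There are $\delta_1>0$ and a function $b$ as in Definition 2.1 such that, for every $\sigma>0$, there exist $\eta,R>0$ with the following property. Let $U$ solve*

$$\partial_tU=LU+f(U,\mu)+g(x,t),\qquad |\mu|+\|g\|_\infty\le\eta,$$

*with $\|U(0)-H_{Q(0)}\|_\infty\le\delta\le\delta_1$ and $\operatorname{sep}Q(0)\ge R$. Then there are Lipschitz paths $Q(t)=(q_j(t))$ such that*

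$$\|U(t)-H_{Q(t)}\|_\infty\le b(2\delta,t)+\sigma,\qquad |\dot q_j(t)-c|\le b(2\delta,t)+\sigma$$

*as long as $\operatorname{sep}Q(t)\ge R$. If $Q$ has at most one point, this holds for all $t\ge0$.*

**Proof.** See section 4.4. □

Thus a message of arbitrary length, with spacing $R'\ge2R$ and $b(2\delta,0)\le\sigma$, remains readable at least until the time $R'/(8\sigma)$.

We now determine everything that bifurcates. Let $\mathcal A_\mu$ be the set of entire solutions $W$ of (2) with $\sup_t\|W(t)\|_\infty\le\delta_1$. This is the local attractor of the medium ahead. Let $\mathcal W_\mu$ be the set of entire solutions with $\sup_t\operatorname{dist}(U(t),\mathcal M)\le\delta_1$. Both sets carry the topology of locally uniform convergence.

**Theorem 2.4** *Assume (H1), (H2), and that the rest states are stable. There are $r_1,\delta_2,\nu,C>0$ such that the following holds for all small $\mu$.*

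**a)** *For each $(W,a)\in\mathcal A_\mu\times\mathbb R^d$ there is exactly one $U\in\mathcal W_\mu$ of the form*

$$U(x,t)=W(x,t)+h(x-q(t))+v(x-q(t),t),\qquad \ell(v(t))=0,\tag{3}$$

*with $q(0)=a$ and $\sup_t\|v(t)\|_Y\le r_1$. The map $(W,a)\mapsto U$ is a homeomorphism of $\mathcal A_\mu\times\mathbb R^d$ onto $\mathcal W_\mu$.*

**b)** *There are maps $\Phi:\mathcal A_\mu\to Y$ and $P:\mathcal A_\mu\to\mathbb R^d$, bounded by $C(\sup|W|+|\mu|)$, such that*

$$v(t)=\Phi\big(W(\cdot+q(t),\cdot+t)\big),\qquad \dot q=c+P\big(W(\cdot+q,\cdot+t)\big).\tag{4}$$

*The right-hand side of this differential equation is Lipschitz in $q$.*

**c)** *Let $U$ be as in a), and let $\tilde U$ be the solution with $\tilde U(0)=U(0)+V_0(\cdot-a)$, where $\|V_0\|_\infty+\|V_0\|_Y\le\delta_2$. Then there is $U^*\in\mathcal W_\mu$, with the same $W$ and some position $q^*(t)$, such that*

$$\|(\tilde U-U^*)(\cdot+q^*(t),t)\|_\beta\le Ce^{-\nu t}\|V_0\|_Y,\qquad t\ge0.$$

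**Proof.** See section 5. □

**Remark 2.5** *If $d=1$, $c\ne0$ and $W$ is stationary and periodic, then (4) is a periodic scalar equation without equilibria, and $U$ is a modulated wave as in [SS99, SS01, GSU04]. If the state ahead of a front is exponentially stable, then $\mathcal A_\mu$ is a point and $\mathcal W_\mu$ contains only travelling fronts. This extends the bifurcation failure of [SS01] to arbitrary time dependence. In general $W$ may be a standing wave, a hexagonal or quasi-periodic pattern, or a chaotic state, and no small divisors occur.*

For the quantitative theory let $d=1$. Fix a rest state $U_*$ and write

$$f(U_*+w,0)=f_U(U_*,0)w+B(w,w)+\mathcal C(w,w,w)+\mathcal O(|w|^4),\qquad \mathcal L(k)=L(ik)+f_U(U_*,0),$$

with symmetric forms $B$ and $\mathcal C$. We require the following at each rest state.

**(H3)** i) $f(U_*,\mu)=0$ for all $\mu$, and $h$ converges to $U_*$ exponentially, together with its derivatives.

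ii) The eigenvalues of $\mathcal L(k)$, $k\in\mathbb R$, have negative real part, except at finitely many distinct pairs $\kappa_j=(k_j,\omega_j)$, possibly none, numbered so that $\kappa_{-j}=-\kappa_j$. There $i\omega_j$ is an algebraically simple eigenvalue of $\mathcal L(k_j)$, which continues as

$$\lambda_j(k)=i\omega_j-ic_j(k-k_j)-d_j(k-k_j)^2+\mathcal O(|k-k_j|^3),\qquad \Re d_j>0,\quad c_j\ne c.$$

iii) No $\kappa_j$ is a sum of two such pairs. It is a sum of three only if two of the three cancel.

iv) The Landau coefficients satisfy $\Re\gamma_{jj}>0$ and $\Re\gamma_{jl}\ge0$.

To define these coefficients, let $\varphi_j$ and $\varphi_j^*$ be right and left eigenvectors with $\varphi_j^*\varphi_j=1$ and $\varphi_{-j}=\bar\varphi_j$. Put

$$\Psi_{jl}=\big(i\omega_j+i\omega_l-\mathcal L(k_j+k_l)\big)^{-1}B(\varphi_j,\varphi_l).$$

Then, for $j>0$ and complex numbers $a_{-l}=\bar a_l$,

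$$\sum_{\kappa_{j_1}+\kappa_{j_2}+\kappa_{j_3}=\kappa_j}\varphi_j^*\big[\mathcal C(\varphi_{j_1},\varphi_{j_2},\varphi_{j_3})+2B(\varphi_{j_1},\Psi_{j_2j_3})\big]a_{j_1}a_{j_2}a_{j_3}=-\sum_{l>0}\gamma_{jl}|a_l|^2a_j.\tag{5}$$

Condition iii) holds for the Turing instability $\{\pm(k,0)\}$, the Hopf instability $\{\pm(0,\omega)\}$ and the wave instability $\{(\pm k,\pm\omega)\}$. In the first two cases, iv) is just supercriticality. In the third case the group velocities $c_j$ may lie on both sides of $c$. Then no exponential weight stabilizes the spectrum, and we replace (H2) by an Evans function condition.

Let $h$ be a pulse and $\Re\lambda\ge0$. A bounded solution of the differential equation $(\Lambda-\lambda)V\in\mathbb Ch'$ is asymptotic at $\pm\infty$ to a sum $\sum\alpha_j^\pm e^{ik_j\xi}\varphi_j$ over those $j$ with $\lambda=i(\omega_j+ck_j)$. We call it *outgoing* if $\alpha_j^\pm=0$ whenever $\pm(c-c_j)>0$.

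**(H4)** $h$ is a pulse, and for $\Re\lambda\ge0$ every bounded outgoing solution of $(\Lambda-\lambda)V\in\mathbb Ch'$ is a multiple of $h'$.

**Theorem 2.6** *Let $d=1$. Assume (H1), (H3), and either (H2) or (H4). There are $\delta_0,C>0$ such that, if $|\mu|\le\delta_0^2$ and $\operatorname{dist}(U(0),\mathcal M)\le\delta\le\delta_0$, then the solution of (2) is global and*

$$\operatorname{dist}(U(t),\mathcal M)\le C\Big(|\mu|^{1/2}+\frac{\delta}{\sqrt{1+\delta^2t}}\Big),\qquad t\ge0.\tag{6}$$

*In particular $\mathcal M$ and the rest states are stable, and Theorem 2.3 applies.*

**Proof.** See sections 6 and 7. □

The two terms in (6) are the amplitude and the decay rate of spatially periodic solutions of the medium alone. For a front whose state ahead is exponentially stable, with a Turing or Hopf instability behind, nonlinear stability is due to [BGS09].

**Theorem 2.7** *For every $\gamma\in(0,1)$ there is a second order system (2) on the line with a pulse that satisfies (H1), (H3) i)–iii) and (H4), with $\gamma_{11}=\gamma_{22}=1$ and $\gamma_{12}=\gamma_{21}=-\gamma$. Its rest state is stable. Nevertheless, for every $\mu\ge0$, solutions starting arbitrarily close to $h$ reach the distance $1/3$ from $\mathcal M$.*

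**Proof.** See section 8.2. □

**Remark 2.8** *We do not treat the characteristic case $c=c_j$, which includes the standing pulses of [SS05]. Nor do we derive fine asymptotics in the wake, such as the Gaussian profile in [GSU04], since these depend on the stability of a particular pattern.*

Section 3 collects elementary facts. Sections 4 and 5 contain the arguments valid in any dimension. Section 6 analyzes a one-dimensional medium driven by a moving source, and section 7 applies this to the wave. Section 8 gives examples and the counterexample.

# 3 Locality and rigidity

All assertions proved in sections 4 to 7 concern solutions with values near the range of $h$. We may therefore modify $f$ for large $|U|$ so that it is bounded with all its derivatives. Then all solutions are global.

The semigroup $e^{tL}$ is analytic on $X$ and $X_\beta$. For all $\alpha,T>0$, its kernel satisfies [Eid69]

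$$\int\big(|G(x,t)|+t^{1/2}|\nabla G(x,t)|\big)e^{\alpha|x|}\,dx\le C_{\alpha,T},\qquad 0<t\le T.\tag{7}$$

**Lemma 3.1** *Let $U,\tilde U$ solve (2) with $\mu=0$, up to forcing terms bounded by $\eta$. Then*

$$|U-\tilde U|(x,t)\le C_T\Big(\eta+\sup_ye^{-|x-y|}|U-\tilde U|(y,0)\Big),\qquad 0\le t\le T.$$

**Proof.** Use (7) and Gronwall's lemma in the supremum norm with weight $e^{-|x-\cdot|}$. □

Estimate (7) also gives the usual smoothing. After a unit of time, all derivatives of a bounded solution of (2) are bounded. Those of a difference of two solutions are controlled by the difference itself and that of the parameters. For equal parameters the same holds in $X_\beta$.

**Lemma 3.2** *There are $R_0,C>0$ such that $\min(1,|a|)\le C\sup_{|\xi|\le R_0}|h(\xi-a)-h(\xi)|$ for all $a\in\mathbb R^d$.*

**Proof.** Otherwise there are $a_n$ with $\sup_{|\xi|\le n}|h(\xi-a_n)-h(\xi)|<\min(1,|a_n|)/n$. Along a subsequence, $a_n$ tends to zero, to a nonzero vector, or to infinity. Accordingly $h$ is constant in some direction, has a period, or is constant. Each possibility contradicts (H1). □

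In particular, a function close to $\mathcal M$ has a nearest point in $\mathcal M$. Suppose that $\mathcal M$ is stable, $\mu=0$ and $\|U(0)-h(\cdot-a)\|_\infty\le\delta$. Put $q(0)=a$, let $h(\cdot-q(n))$ be nearest to $U(n)$ for $n=1,2,\dots$, and interpolate $q$ linearly. After enlarging $b$ and reducing $\delta_0$, the two lemmas give

$$\|U(t)-h(\cdot-q(t))\|_\infty\le b(\delta,t),\qquad|\dot q(t)-c|\le b(\delta,t).\tag{8}$$

# 4 Stability at and beyond the threshold

## 4.1 The idea

A bounded perturbation of $h$ does not lie in $X_\beta$. We therefore let it evolve on its own, as a solution $W$ of the medium, and use the ansatz (3). The remainder $v$ is generated only where the wave is, so it does lie in $X_\beta$, and it is no larger there than $W$. This controls the solution at bounded distance from the wave. At large distance the wave is invisible for a long time, and the stability of the medium takes over.

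## 4.2 The decomposition

Assume (H2) and let $\Lambda_+=L+c\cdot\nabla+f_U(0,0)$. As usual, the spectrum of $\Lambda_+$ in $X_\beta$ belongs to the essential spectrum of $\Lambda$. Hence there is $\nu>0$ such that

$$\|e^{t\Lambda}(1-\Pi)v\|_Y\le Ce^{-2\nu t}\min\big(\|v\|_Y,\,t^{-1/2}\|v\|_\beta\big),\qquad\|e^{t\Lambda_+}v\|_\beta\le Ce^{-2\nu t}\|v\|_\beta.\tag{9}$$

The functional $\ell$ is continuous along sequences that are bounded in $X_\beta$ and converge locally uniformly. Indeed, the operators preserving this convergence form a norm-closed algebra. By (7) it contains the resolvent of $\Lambda$ for large $\lambda$. By Neumann series it then contains the resolvent on a small circle around $0$, and hence $\Pi$.

Let $U$ and $W$ solve (2). Inserting (3) and writing $p=\dot q-c$, we find

$$\partial_tv=\Lambda v+F,\qquad F=p\cdot\nabla(h+v)+N(W(\cdot+q,t),v),\qquad \ell(F)=0,\tag{10}$$

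where $N(W,v)=f(h+W+v,\mu)-f(W,\mu)-f(h,0)-f_U(h,0)v$. The condition $\ell(F)=0$ reads $p+\ell(p\cdot\nabla v)=-\ell(N)$, and determines $p$ when $\|v\|_Y$ is small. Since

$$N(W,0)=\int_0^1\big[f_U(W+sh,\mu)-f_U(sh,0)\big]h\,ds,$$

we have the pointwise bounds

$$|N(W,0)|\le C(|W|+|\mu|)|h|,\quad|\partial_vN|\le C(|W|+|v|+|\mu|),\quad|\partial_WN|\le C(|h|+|v|).\tag{11}$$

**Lemma 4.1** *There are $r_0>0$ and $K\ge1$ with the following property. Let $|\mu|\le r\le r_0$, and let $U,W$ solve (2) on $[t_0,t_1)$ with $\operatorname{dist}(U(t),\mathcal M)\le r$ and $\|W(t)\|_\infty\le r$. Suppose that $\|(U-W)(\cdot+a,t_0)-h\|_Y\le r$ for some $a$. Then (3) holds on $[t_0,t_1)$ with $q\in C^1$, and*

$$\|v\|_\infty+\|v\|_Y+|\dot q-c|\le Kr,\tag{12}$$

$$\|v(t)\|_Y\le K\Big(e^{-\nu(t-t_0)}\|v(t_0)\|_Y+\sup_{t_0\le s\le t}e^{-\nu(t-s)}\|W(s)\|_\infty+|\mu|\Big).\tag{13}$$

*At each time, $q(t)$ is the only position for which $\ell(v)=0$ and $\|v\|_Y\le Kr_0$.*

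**Proof.** The difference $Z=U-W$ solves $\partial_tZ=LZ+M(x,t)Z$ with a bounded matrix $M$. By (7), it is continuous in time with values in $Y$.

Fix a small $\rho>0$ and put $v=Z(\cdot+q,t)-h$. By Lemma 3.2, all positions $q$ with $\|v\|_Y\le\rho$ lie in a ball of radius $C\rho$. On this ball, $q\mapsto\ell(v)$ has derivative $I+\mathcal O(\rho)$. This proves uniqueness. The implicit function theorem provides $q(t)$ as long as $\|v\|_Y<\rho$, with $\|v(t_0)\|_Y\le Cr$. It is $C^1$ because $\ell\circ\Lambda=0$, so that $\ell\circ L$ extends continuously to $Y$.

Let $h(\cdot-q^\sharp)$ be nearest to $U(t)$. For $|\xi|\le R_0$ we have $|h(\xi+q-q^\sharp)-h(\xi)|\le2r+C\|v\|_Y$. By Lemma 3.2, $|q-q^\sharp|\le C(r+\|v\|_Y)$, and therefore $\|v\|_\infty\le C(r+\|v\|_Y)$. Now (11) gives

$$|p|+\|F\|_\beta\le C(\|W\|_\infty+|\mu|)+C(r+\rho)\|v\|_Y.$$

We insert this into Duhamel's formula for (10), use (9), and estimate $\sup_{s\le t}e^{-\nu(t-s)}\|v(s)\|_Y$. For small $r+\rho$ the last term is absorbed, which yields (13). If $r_0\ll\rho$, then $\|v\|_Y\le Cr$ never reaches $\rho$, and (12) follows. □

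## 4.3 Proof of Theorem 2.2

Here $\mu=0$. Suppose first that $\mathcal M$ is stable. Let $U_*$ be a rest state, let $\|w_0\|_\infty\le\delta$, and choose $|x_n|\to\infty$ with $h(x_n)\to U_*$. Let $U_n(0)=h+w_0(\cdot-x_n)$. By Lemma 3.1, $U_n(\cdot+x_n,t)$ converges locally uniformly to the solution $U$ with data $U_*+w_0$. For fixed $t$, the positions $q_n(t)$ in (8) are bounded. In the limit, $\|U(t)-U_*\|_\infty\le b(\delta,t)$.

Conversely, assume (H2), and let $\delta_0$ and $b$ serve for all rest states. Fix $r\le r_0$ with $(K+1)r\le\min(1,\delta_0/2)$. Let $U(0)=h+W(0)$, where $\|W(0)\|_\infty\le\delta$ and $b(\delta,0)<r$, and let $W$ solve (2). Let $[0,t_1)$ be the maximal interval on which $\operatorname{dist}(U(t),\mathcal M)<r$. There Lemma 4.1 applies with $v(0)=0$. In particular $\|U-h(\cdot-q)\|_\infty\le\delta_0/2$ and $|\dot q|\le|c|+1$.

We claim that for each $\sigma>0$ there are $T,R>0$, independent of the solution, such that

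$$\|U(t)-h(\cdot-q(t))\|_\infty\le\max\big(3\sigma,\ \|W(t)\|_\infty+e^{\beta R}\|v(t)\|_Y\big),\qquad T\le t<t_1.\tag{14}$$

Where $|x-q(t)|\le R$, this follows from (3). Let $|x-q(t)|>R$, and choose $T$ with $b(\delta_0,T)\le\sigma$. The ball of radius $R/2$ around $x$ has distance at least $R/2-(|c|+1)T$ from $q(t-T)$. So, for large $R$, there is a rest state $U_*$ such that $|U(\cdot,t-T)-U_*|\le\delta_0$ on this ball and $|h(x-q(t))-U_*|\le\sigma$.

Project $U(\cdot,t-T)$ pointwise onto $\{|U-U_*|\le\delta_0\}$. This does not change it on the ball, and the solution with the projected data is within $\sigma$ of $U_*$ at time $t$. By Lemma 3.1,

$$|U(x,t)-U_*|\le\sigma+C_Te^{-R/2}\le2\sigma$$

for large $R$. This proves (14).

Now take $3\sigma<r$. For $t\le T$ we have $\operatorname{dist}(U(t),\mathcal M)\le C_T\delta$. By (13), the second entry in (14) is at most $(1+Ke^{\beta R})b(\delta,0)$. If $\delta$ is small, both bounds are below $3\sigma$. Then $t_1=\infty$ and $\operatorname{dist}(U(t),\mathcal M)\le3\sigma$ for all $t$, which is Lyapunov stability.

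Finally, fix one such $\delta$. Then (14) holds with $t_1=\infty$ for every $\sigma>0$. By (13), $\|W(t)\|_\infty+\|v(t)\|_Y\to0$ uniformly in the data. Hence $\operatorname{dist}(U(t),\mathcal M)\to0$ uniformly. □

## 4.4 Proof of Theorem 2.3

We use a spatially local version of the classical principle that uniform asymptotic stability is robust. Let $\delta_0$ and $b$ serve both for (8) and for the rest states, and put $\delta_1=\delta_0/2$. Choose $\varepsilon\le\delta_1/2$ with $b(4\varepsilon,0)+\varepsilon\le\sigma$, and then $T$ with $b(\delta_0,T)\le\varepsilon$.

Suppose that $\|U(t_0)-H_Q\|_\infty\le\delta$, where $\varepsilon\le\delta\le\delta_1$ and $\operatorname{sep}Q\ge R$. Let $\pi$ be the projection of $\mathbb R^m$ onto the ball of radius $2\delta$. Let $U_j$ and $U_\infty$ solve (2) with $\mu=0$ and with the data

$$U_j(t_0)=h(\cdot-q_j)+\pi\big(U(t_0)-h(\cdot-q_j)\big),\qquad U_\infty(t_0)=\pi(U(t_0)).$$

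Let $q_j(t)$ be the path that (8) assigns to $U_j$.

If $|x-q_j|\le R/4$, then $U(t_0)=U_j(t_0)$ on the ball of radius $R/5$ around $x$. For large $R$, the point of $Q(t)$ nearest to $x$ remains $q_j(t)$ until the time $t_0+T$.

If $x$ has distance more than $R/4$ from $Q$ and $R$ is large, then $U(t_0)=U_\infty(t_0)$ on that ball, and $|H_{Q(t)}(x)|\le\varepsilon/2$. For a front this second case is not needed, because $U(t_0)=U_j(t_0)$ everywhere.

For large $R$ and small $\eta$, Lemma 3.1 therefore gives

$$\|U(t)-H_{Q(t)}\|_\infty\le b(2\delta,t-t_0)+\varepsilon,\qquad|\dot q_j-c|\le b(2\delta,t-t_0),\qquad t_0\le t\le t_0+T.$$

At $t_0+T$ the error is at most $2\varepsilon$. We apply this at $t_0=0$ with $\max(\delta,\varepsilon)$ in place of $\delta$, and then at $t_0=T,2T,\dots$ with $2\varepsilon$. The theorem follows. □

# 5 Classification of the bifurcating solutions

We prove Theorem 2.4. Applying Theorem 2.3 from arbitrarily early times, we obtain a number $\sigma(\mu)\to0$, as $\mu\to0$, such that

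$$\|W(t)\|_\infty+\|\nabla W(t)\|_\infty+\operatorname{dist}(U(t),\mathcal M)+|\mu|\le\sigma(\mu)\qquad(W\in\mathcal A_\mu,\ U\in\mathcal W_\mu).$$

By the same theorem, solutions starting within $\sigma(\mu)$ of $0$ or of $\mathcal M$ stay within a distance that tends to zero with $\mu$. We fix a small $r_1\le r_0$, and take $\mu$ so small that all these distances are much smaller than $r_1/K$.

Call a representation (3) *admissible* if $U\in\mathcal W_\mu$, $W\in\mathcal A_\mu$ and $\sup_t\|v\|_Y\le r_1$. Lemma 4.1 then applies from every initial time. Thus $\|v\|_Y+|p|\le C(\sup|W|+|\mu|)$, and

$$v(t)=\int_{-\infty}^te^{(t-s)\Lambda}F(s)\,ds.\tag{15}$$

By smoothing and the continuity property of $\ell$, locally uniform limits of admissible representations are admissible.

For two representations satisfying (12) with $r=r_1$, over the same $W\in\mathcal A_\mu$, put $\mathcal D=|q-\tilde q|+\|v-\tilde v\|_Y$. From (11) and the bound on $\nabla W$,

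$$|p-\tilde p|+\|F-\tilde F\|_\beta\le Cr_1\mathcal D.\tag{16}$$

**Uniqueness.** If both representations are admissible, $\mathcal D$ grows at most linearly, so $\mathcal D_*=\sup_te^{-\nu|t|}\mathcal D(t)$ is finite. Integrating $p-\tilde p$ and using (9), (15), (16), we get $\mathcal D_*\le|q(0)-\tilde q(0)|+Cr_1\mathcal D_*$. For small $r_1$ this gives

$$\mathcal D(t)\le2e^{\nu|t|}|q(0)-\tilde q(0)|.\tag{17}$$

**Existence.** Given $W$, solve (2) with $U(-n)=W(-n)+h(\cdot-a')$. Lemma 4.1 yields $q$ and $v$ on $[-n,\infty)$, with $q(-n)=a'$ and $\|v\|_Y\le r_1$. The map $a'\mapsto q(0)$ is continuous and has bounded distance from the identity. By Brouwer's theorem it is onto, so we can arrange $q(0)=a$. As $n\to\infty$, a subsequence converges to an admissible representation.

**Surjectivity.** Given $U\in\mathcal W_\mu$, let $h(\cdot-a_n)$ be nearest to $U(-n)$. Solve (2) with $W_n(-n)=U(-n)-h(\cdot-a_n)$. Lemma 4.1 applies to $U$ and $W_n$ on $[-n,\infty)$, and $q_n(0)$ is bounded by Lemma 3.2. Again a subsequence converges to an admissible representation.

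**Injectivity.** Let $(W,q,v)$ and $(\tilde W,\tilde q,\tilde v)$ represent the same $U$. By (12) and Lemma 3.2, $|q-\tilde q|\le1$. Hence $Z(t)=(W-\tilde W)(\cdot+ct,t)$ satisfies

$$\|Z(t)\|_\beta\le Ce^{\beta|q(t)-ct|}\le C'e^{\beta Kr_1|t|}.$$

On the other hand $\partial_tZ=\Lambda_+Z+\mathcal O(r_1)Z$, so (9) gives $\|Z(t)\|_\beta\le Ce^{-\nu(t-s)}\|Z(s)\|_\beta$ for $s\le t$. If $\beta Kr_1<\nu$, letting $s\to-\infty$ shows that $W=\tilde W$. Then $q=\tilde q$ by Lemma 4.1.

**Continuity.** The set $\mathcal A_\mu$ is compact, and limits of admissible representations are admissible. By uniqueness, $(W,a)\mapsto U$ is continuous. If $U_n\to U$ in $\mathcal W_\mu$, the positions $a_n$ are bounded, since otherwise $U(0)$ would be within $Cr_1$ of a constant. So the inverse is continuous too. This proves a).

For b), let $\Phi(W)=v(0)$ and $P(W)=p(0)$ for the solution with $a=0$. Translation invariance and uniqueness give (4). The Lipschitz property follows from (16) and (17).

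For c), Theorem 2.3 keeps $\tilde U$ within $r_1$ of $\mathcal M$ if $\delta_2$ and $\mu$ are small. Lemma 4.1 yields a representation $(\tilde q,\tilde v)$ over $W$ for $t\ge0$, with

$$|\tilde q(0)-a|+\|\tilde v(0)-v(0)\|_Y\le C\|V_0\|_Y.$$

For $T>0$, let $(q^T,v^T)$ be the admissible pair over $W$ with $q^T(T)=\tilde q(T)$. Let $\mathcal D$ be its distance from $(\tilde q,\tilde v)$, and put $\mathcal D_*=\sup_{0\le t\le T}e^{\nu t}\mathcal D(t)$. Integrating (16) backward from $T$ gives $|\tilde q-q^T|(t)\le Cr_1\mathcal D_*e^{-\nu t}$. By (17),

$$\|\tilde v(0)-v^T(0)\|_Y\le\|\tilde v(0)-v(0)\|_Y+2|a-q^T(0)|\le C\|V_0\|_Y+Cr_1\mathcal D_*.$$

Duhamel's formula for $\tilde v-v^T$ now gives $\mathcal D_*\le C\|V_0\|_Y+Cr_1\mathcal D_*$. Hence $\mathcal D_*\le C\|V_0\|_Y$, uniformly in $T$. Along a sequence $T\to\infty$ the pairs $(q^T,v^T)$ converge by (17), and the limit defines $U^*$. □

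# 6 The medium driven by a moving source

## 6.1 The idea

Solutions of amplitude $r$ evolve on the length scale $1/r$ and the time scale $1/r^2$. Since $c\ne c_j$, the wave crosses a packet of the $j$-th mode in a time of order $1/r$, which is a single instant on the slow scale. A packet that has not yet met the wave has obeyed a damped Ginzburg-Landau equation during its whole past, so its amplitude is $o(r)$. In section 7 we deduce that the wave emits only $o(r)$ in return.

## 6.2 Mode filters

We fix a rest state satisfying (H3) and write $\mathcal L=\mathcal L(D)$, where $D=-i\partial_x$. Continue the eigenvectors smoothly to $\varphi_j(k)$ and $\varphi_j^*(k)$, and put $P_j(k)=\varphi_j(k)\varphi_j^*(k)$. Let $\chi$ be a smooth even cut-off function with small support, equal to $1$ near $0$. As in [Sch94], we use the multipliers

$$E_j(k)=\chi(k-k_j)\varphi_j^*(k),\qquad E(k)=\sum_j\varphi_j(k)E_j(k).$$

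The symbol $e^{t\mathcal L(k)}(1-E(k))$ decays exponentially in $t$, together with its derivatives. Using (7) for $t\le1$, we see that its kernel satisfies

$$\int|G_s(x,t)|\langle x\rangle^2dx\le Ce^{-\alpha t}\tag{18}$$

for some $\alpha>0$. Let $\tilde\chi$ be a second cut-off function, equal to $1$ on the support of $\chi$, and set

$$K_j(x,t)=\frac1{2\pi}\int\tilde\chi(k)\,e^{ikx+t(\lambda_j(k_j+k)-i\omega_j+ic_jk)}\,dk,\qquad H(x,t)=\frac{\langle t\rangle^{1/2}}{\langle t\rangle+x^2}.$$

With $\theta_j=k_jx+\omega_jt$, we have $e^{-i\theta_j}E_je^{t\mathcal L}u=K_j(\cdot-c_jt,t)*(e^{-ik_jx}E_ju)$. Rescaling $k$ by $\langle t\rangle^{1/2}$ and integrating by parts twice gives the first of the bounds

$$|K_j|+\langle t\rangle^{1/2}|\partial_xK_j|\le CH,\qquad H(\cdot,t)*\langle\cdot\rangle^{-2}\le CH(\cdot,t).\tag{19}$$

The second is the convolution rule for Poisson kernels. The same rescaling shows that, as $r\to0$, $r^{-1}K_j(X/r,T/r^2)$ converges in $L^1$ to the kernel of $e^{Td_j\partial_X^2}$, locally uniformly in $T>0$.

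**Lemma 6.1** *Let $|\dot q-c|\le|c-c_j|/2$ and $\xi=x-q(t)$. Then*

$$I_j(x,t)=\int_0^\infty H\big(x-c_j\tau-q(t-\tau),\tau\big)\,d\tau$$

*is uniformly bounded. If $(c-c_j)\xi\ge0$, then $I_j\le C\langle\xi\rangle^{-1/2}$.*

**Proof.** Let $y(\tau)$ be the first argument of $H$. Then $y(0)=\xi$, and $y'$ has the sign of $c-c_j$ and modulus at least $s=|c-c_j|/2$. If $(c-c_j)\xi\ge0$, then $|y|\ge|\xi|+s\tau$, which gives the second claim. In general $|y|\ge s|\tau-\tau_0|$ for some $\tau_0\ge0$. On $|\tau-\tau_0|\le\langle\tau_0\rangle/2$ the integrand is bounded by a multiple of a Poisson kernel in $\tau$. Elsewhere it is at most $C\langle\tau\rangle^{-3/2}$. □

## 6.3 The Ginzburg-Landau limit

Let $r=r_n\to0$ and $\mu_n=o(r^2)$, and let $q_n$ be paths with $\dot q_n\to c$ uniformly. Let $w_n$ satisfy, on $[0,t_n]$,

$$\partial_tw=Lw+f(U_*+w,\mu_n)+g_n,\qquad|w_n|\le Cr,\qquad|g_n|\le Cr\langle x-q_n(t)\rangle^{-2}.\tag{20}$$

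We assume that

$$\|w_n(0)\|_\infty=o(r)\qquad\text{or}\qquad r^2t_n\to\infty.\tag{21}$$

A sequence $s_n\in[0,t_n]$ is called *late* if $r^2(t_n-s_n)$ is bounded.

**Proposition 6.2**

**a)** *If $s_n$ is late and $(c-c_j)(x_n-q_n(s_n))\to+\infty$, then $(E_jw_n)(x_n,s_n)=o(r)$.*

**b)** *If $\sup_x\langle x-q_n(s_n)\rangle^2|g_n(x,s_n)|=o(r)$ for every late sequence, then $\|w_n(t_n)\|_\infty=o(r)$.*

**Proof.** We omit the index $n$ and pass to subsequences freely. For $t<0$ we extend $w$ and $g$ by zero, and $q$ with speed $c$. Put

$$\varpi(x,t)=\langle x-q(t)\rangle^{-2}+\langle t\rangle^{-2}.$$

We write $o_*(r^i)$ for a sequence of functions that is uniformly $\mathcal O(r^i)$, and is $o(r^i)$ along every sequence of points at which $\varpi\to0$. By dominated convergence, this class is preserved by convolution with a fixed integrable kernel, in space or in space and past time.

For $t>0$, equation (20) reads

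$$\partial_tw=\mathcal Lw+\mathcal N+g,\qquad\mathcal N=B(w,w)+\mathcal C(w,w,w)+o(r^3).$$

**Step 1: slow amplitudes.** By (18) and Duhamel's formula,

$$(1-E)w=w_1+\mathcal O(r\varpi),\qquad w_1(t)=\int_0^\infty e^{\tau\mathcal L}(1-E)\mathcal N(t-\tau)\,d\tau=\mathcal O(r^2).\tag{22}$$

The amplitudes $a_j=e^{-i\theta_j}E_jw$ solve

$$\partial_ta_j=(\lambda_j(k_j+D)-i\omega_j)a_j+e^{-i\theta_j}E_j(\mathcal N+g).$$

For $t\ge\tau$, Duhamel's formula on $[t-\tau,t]$ and (19) give $|\partial_xa_j|\le Cr\tau^{-1/2}+C_\tau(r^2+r\varpi)$. As $\tau$ is arbitrary, $\partial_xa_j=o_*(r)$. The symbol $\lambda_j(k_j+k)-i\omega_j$ vanishes at $k=0$, so $\partial_ta_j=o_*(r)$ for $t\neq0$ as well. Hence, for fixed $y$ and $s\ge0$,

$$a_j(x-y,t-s)-a_j(x,t)=o_*(r).\tag{23}$$

By (23), amplitudes can be pulled out of convolutions with integrable kernels, up to $o_*$-terms. We obtain in turn

$$w=\sum_ja_je^{i\theta_j}\varphi_j+o_*(r),\qquad w_1=\sum_{j,l}a_ja_le^{i(\theta_j+\theta_l)}\big(1-E(k_j+k_l)\big)\Psi_{jl}+o_*(r^2).\tag{24}$$

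**Step 2: normal form.** Let $\mathcal Q$ be the symmetric bilinear multiplier with symbol

$$\hat{\mathcal Q}(k,k')[u,u']=\sum_{j,l}\chi(k-k_j)\chi(k'-k_l)\big(\lambda_j(k)+\lambda_l(k')-\mathcal L(k+k')\big)^{-1}B\big(P_j(k)u,P_l(k')u'\big).$$

By (H3) iii), the symbol is smooth and compactly supported if $\chi$ has small support. So $\mathcal Q$ has a Schwartz kernel. By construction, $2\mathcal Q(w,\mathcal Lw)-\mathcal L\mathcal Q(w,w)=B(Ew,Ew)$. Therefore $z=w-\mathcal Q(w,w)$ solves

$$\partial_tz=\mathcal Lz+\mathcal N-B(Ew,Ew)-2\mathcal Q(w,\mathcal N+g)+g.$$

By (22), $B(w,w)-B(Ew,Ew)=2B(w,w_1)+\mathcal O(r^4+r^2\varpi)$. With (24) we get

$$\partial_tz=\mathcal Lz+\mathcal R+g+\mathcal O(r^2\varpi),\qquad\mathcal R=\sum n_{j_1j_2j_3}\,a_{j_1}a_{j_2}a_{j_3}e^{i(\theta_{j_1}+\theta_{j_2}+\theta_{j_3})}+o_*(r^3).\tag{25}$$

Here, with $k'=k_{j_2}+k_{j_3}$,

$$n_{j_1j_2j_3}=\mathcal C(\varphi_{j_1},\varphi_{j_2},\varphi_{j_3})+2B\big(\varphi_{j_1},(1-E(k'))\Psi_{j_2j_3}\big)-2\hat{\mathcal Q}(k_{j_1},k')\big[\varphi_{j_1},B(\varphi_{j_2},\varphi_{j_3})\big].$$

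Suppose that $\kappa_{j_1}+\kappa_{j_2}+\kappa_{j_3}=\kappa_j$. Multiplication by $\varphi_j^*$ turns the inverse matrix in $\hat{\mathcal Q}$ into the number $(\lambda_l(k')-i\omega_{j_2}-i\omega_{j_3})^{-1}$. The last term thus becomes $2\varphi_j^*B(\varphi_{j_1},E(k')\Psi_{j_2j_3})$. Hence $\varphi_j^*n_{j_1j_2j_3}$ is the coefficient appearing in (5).

**Step 3: compactness.** Fix $j>0$; negative indices follow by conjugation. In case a), take $x_n$ and $s_n$ as given. In case b), take $s_n=t_n$ and arbitrary $x_n$. For a function $u$ and $T\le0$, write

$$u^\sharp(X,T)=u\big(x_n+c_jT/r^2+X/r,\ s_n+T/r^2\big).$$

Because $c\ne c_j$, we may assume that $\varpi^\sharp\to0$ pointwise, except for at most two values of $T$. So all $o_*(1)$-terms tend to zero boundedly almost everywhere.

Let $A_n=r^{-1}(e^{-i\theta_j}E_jz)^\sharp=r^{-1}a_j^\sharp+\mathcal O(r)$. For fixed $S<0$ and $S<T\le0$, Duhamel's formula for (25) and the convergence of the rescaled kernels give

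$$A_n(T)=e^{(T-S)d_j\partial_X^2}A_n(S)+\int_S^Te^{(T-T')d_j\partial_X^2}\,r^{-3}(e^{-i\theta_j}E_j\mathcal R)^\sharp(T')\,dT'+J_n+o(1),\tag{26}$$

where $J_n$ is the contribution of $g$. The error is uniform for $T-S$ bounded below. It includes the term $\mathcal O(r^2\varpi)$, which contributes $\mathcal O(r)$ by Lemma 6.1. It also includes the jump of $z$ at $t=0$. By (21), this jump either contributes $o(1)$ or lies before $S$ for large $n$.

By (19), $|J_n|\le CI_j^\sharp$. In case a), Lemma 6.1 shows that $J_n\to0$ at $(0,0)$ and locally uniformly in $T<0$, because $(c-c_j)(x-q(t))\to+\infty$ at the corresponding points. In case b), $|J_n|\le o(1)I_j^\sharp\to0$ uniformly.

The first two terms in (26) are bounded and locally equicontinuous on $\mathbb R\times(S,0]$. A diagonal argument gives a bounded continuous function $A$ on $\mathbb R\times(-\infty,0]$ such that $A_n\to A$ at $(0,0)$ and locally uniformly in $T<0$.

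**Step 4: the limit equation.** Up to $o_*(r^3)$, the function $e^{-i\theta_j}E_j\mathcal R$ is a linear combination of terms $a_{j_1}a_{j_2}a_{j_3}e^{i(\theta_{j_1}+\theta_{j_2}+\theta_{j_3}-\theta_j)}$.

If the exponential is not constant, some fixed shift of $(x,t)$ reverses its sign. By (23) the shift changes the amplitudes only by $o_*(r)$, and in the variables $(X,T)$ it tends to zero. Such a term, divided by $r^3$, therefore has weak-$*$ limit zero.

The remaining terms add up to (5). Let $M_l\ge0$ be the weak-$*$ limit of $r^{-2}|a_l^\sharp|^2$, so that $M_j=|A|^2$. Since $r^{-1}a_j^\sharp\to A$ locally uniformly, we can pass to the limit in (26). Thus $A$ is a bounded ancient solution of

$$\partial_TA=d_j\partial_X^2A-\gamma_{jj}|A|^2A-\sum_{l>0,\ l\ne j}\gamma_{jl}M_lA.$$

**Step 5: the limit vanishes.** Let $y(T)=\int e^{-|X|/R}|A|^2dX$. Integration by parts, (H3) iv) and the Cauchy-Schwarz inequality give

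$$y'\le CR^{-2}y-2\Re\gamma_{jj}\int e^{-|X|/R}|A|^4dX\le CR^{-2}y-\Re\gamma_{jj}\,R^{-1}y^2.$$

A bounded ancient solution of this inequality satisfies $y\le C/(R\,\Re\gamma_{jj})$. Letting $R\to\infty$ gives $A=0$. So $a_j(x_n,s_n)=o(r)$, which proves a).

In case b) we have shown that $\|Ew(t_n)\|_\infty=o(r)$. By (18), (21) and the hypothesis on $g$, also $\|(1-E)w(t_n)\|_\infty=o(r)$. □

# 7 Proof of Theorem 2.6

For a front, let $\zeta_++\zeta_-=1$ be a smooth partition of unity with $\zeta_\pm=1$ for $\pm\xi\ge1$. The *pieces* of a function $V$ are $\zeta_\pm V$, and each piece is filtered with the multipliers of its own rest state. For a pulse there is a single piece, and $\zeta_+=1$. Fix a real $\psi\in C_c^\infty$ with $(\psi,h')=1$, where $(\cdot,\cdot)$ is the $L^2$ pairing.

## 7.1 A linear Liouville theorem

**Lemma 7.1** *Let $v$ be an ancient solution of*

$$\partial_tv=\Lambda v-(\Lambda^*\psi,v)h',\qquad(\psi,v)=0,\tag{27}$$

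*which is bounded with all its $\xi$-derivatives. Suppose that, for every piece $u$ of $v$ and every $j$, $E_ju\to0$ as $(c-c_j)\xi\to+\infty$, uniformly in $t\le0$. If (H2) or (H4) holds, then $v=0$.*

**Proof.** The piece $u=\zeta_+v$ solves $\partial_tu=\Lambda_+u+g$, where $g$ is exponentially localized and bounded in $X_\beta$. By (18) and (19), every bounded function $u_0$ satisfies

$$|e^{\tau\Lambda_+}u_0|(\xi)\le Ce^{-\alpha\tau}\|u_0\|_\infty+C\sum_j\int H\big(\xi+(c-c_j)\tau-y,\tau\big)|E_ju_0(y)|\,dy.\tag{28}$$

As $\tau\to\infty$, the $j$-th kernel concentrates where $(c-c_j)y\to+\infty$. So $e^{\tau\Lambda_+}u(t-\tau)\to0$ pointwise, and

$$u(t)=\int_0^\infty e^{\tau\Lambda_+}g(t-\tau)\,d\tau.\tag{29}$$

Assume (H2). By (9) and (29), $u$ is bounded in $X_\beta$, and hence so is $v$. Then $(1-\Pi)v(t)=e^{\tau\Lambda}(1-\Pi)v(t-\tau)\to0$. Thus $v(t)$ is a multiple of $h'$, and $(\psi,v)=0$ gives $v=0$.

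Assume (H4), so that $u=v$. Since $(\psi,v)=0$, we can write $g=\mathcal Vv$ with

$$\mathcal Vv=\big(f_U(h,0)-f_U(0,0)\big)v-(\Lambda^*\psi+\psi,v)h'.$$

Let $\mathcal Z$ be the space of continuous functions with $\langle\xi\rangle^{-2}v\to0$ at infinity, with norm $\sup\langle\xi\rangle^{-2}|v|$. Put $\mathcal K(\tau)=e^{\tau\Lambda_+}\mathcal V$, so that (29) reads $v=\mathcal K*v$.

The operator $\mathcal V$ maps $\mathcal Z$ into exponentially localized functions. By (28) and (19), $\|\mathcal K(\tau)\|\le C\langle\tau\rangle^{-3/2}$; to see this, distinguish whether or not $|\xi|\le|c-c_j|\tau/2$. For $\tau>0$, $\mathcal K(\tau)$ is compact on $\mathcal Z$ and norm continuous in $\tau$. Hence the Laplace transform $\hat{\mathcal K}(\lambda)$ is compact for $\Re\lambda\ge0$.

Suppose that $V=\hat{\mathcal K}(\lambda)V$. By Lemma 6.1, $V$ is bounded and $E_jV\to0$ as $(c-c_j)\xi\to+\infty$. Moreover $(\lambda-\Lambda_+)V=\mathcal VV$, that is,

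$$(\Lambda-\lambda)V=(\Lambda^*\psi+\psi,V)h'.$$

Since $E_jV-\alpha_j^\pm e^{ik_j\xi}\to0$ at $\pm\infty$, the solution $V$ is outgoing. By (H4) it is a multiple of $h'$. Pairing the last equation with $\psi$ gives $(1+\lambda)(\psi,V)=0$, so $V=0$.

Thus $1-\hat{\mathcal K}(\lambda)$ is invertible for all $\Re\lambda\ge0$. For an integrable operator-valued kernel with this property, the Paley-Wiener lemma [Prü93, Theorem 0.7] provides an integrable kernel $\mathcal S$ on $(0,\infty)$ with $\mathcal S=\mathcal K+\mathcal S*\mathcal K$. Convolving with $v$ gives $\mathcal S*v=v+\mathcal S*v$. Hence $v=0$. □

## 7.2 Halving the distance

**Proposition 7.2** *There is $\eta\in(0,1)$ with the following property. Let $r\le\eta$ and $|\mu|\le\eta r^2$, and let $\operatorname{dist}(U(t),\mathcal M)\le r$ on $[0,t_*]$. If $\operatorname{dist}(U(0),\mathcal M)\le\eta r$ or $t_*\ge1/(\eta r^2)$, then $\operatorname{dist}(U(t_*),\mathcal M)\le r/2$.*

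**Proof.** Suppose there are counterexamples $U_n$ with $\eta_n\to0$. By Lemma 3.1, their time intervals have length at least $2$ for large $n$. We shift these intervals to $[-1,t_n]$. Along a subsequence, either $\operatorname{dist}(U_n(-1),\mathcal M)=o(r)$ or $r^2t_n\to\infty$.

By Lemma 3.2 and the implicit function theorem, we can write $U_n(\xi+q_n(t),t)=h(\xi)+V_n(\xi,t)$ with $(\psi,V_n)=0$. On $[0,t_n]$, the function $V_n$ and all its $\xi$-derivatives are $\mathcal O(r)$. With $p_n=\dot q_n-c$,

$$\partial_tV_n=\Lambda V_n+p_nh'+\mathcal O(r^2),\qquad p_n=-(\Lambda^*\psi,V_n)+\mathcal O(r^2).$$

For each piece, $w_n(x,t)=(\zeta V_n)(x-q_n(t),t)$ solves the equation in (20) with

$$g_n=\zeta\big(p_nh'+f(h+V_n,\mu_n)-f(h,0)\big)-f(U_*+\zeta V_n,\mu_n)-[L,\zeta]V_n-\dot q_n\zeta'V_n.$$

By (H3) i), there is $\alpha'>0$ such that

$$|g_n|\le Ce^{-\alpha'|\xi|}\Big(|p_n|+|\mu_n|+\sum_{i<\operatorname{ord}L}|\partial_\xi^iV_n|\Big).\tag{30}$$

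So (20) and (21) hold.

Let $s_n$ be late. We claim that $V_n(\cdot,s_n)/r\to0$ locally uniformly, with all derivatives. If $s_n$ is bounded, we are in the case of data of size $o(r)$, and the claim follows from Lemma 3.1. If $s_n\to\infty$, a subsequence of $V_n(\cdot,s_n+\cdot)/r$ converges to an ancient solution $v$ of (27), bounded with all $\xi$-derivatives.

This limit satisfies the remaining hypothesis of Lemma 7.1. Otherwise some $E_j(\zeta v)$ is bounded away from zero at points $(\xi_i,\tau_i)$ with $(c-c_j)\xi_i\to+\infty$. Choose $n=n(i)$ so large that $r^2|\tau_i|\le1$ and that $E_j(\zeta V_n)(\xi_i,s_n+\tau_i)/r$ is also bounded away from zero. The times $s_n+\tau_i$ are late, which contradicts Proposition 6.2 a). Hence $v=0$, and the claim is proved.

By the claim and (30), Proposition 6.2 b) applies to every piece. It gives $\|V_n(t_n)\|_\infty=o(r)$, contradicting $\operatorname{dist}(U_n(t_n),\mathcal M)>r/2$. □

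## 7.3 Iteration

Put $r=\max(\delta/\eta,\sqrt{|\mu|/\eta})$, which is at most $\eta$ if $\delta_0$ is small. The distance from $U(t)$ to $\mathcal M$ never reaches $r$, since at the first such time it would be at most $r/2$.

We now apply the second alternative of Proposition 7.2 with $r,r/2,r/4,\dots$. This gives

$$\operatorname{dist}(U(t),\mathcal M)\le2^{-i}r\qquad\text{for }t\ge4^i/(\eta r^2),$$

as long as $\eta(2^{1-i}r)^2\ge|\mu|$. Hence the distance is at most $C\max\big(|\mu|^{1/2},\min(r,t^{-1/2})\big)$, which implies (6). □

# 8 Examples and a counterexample

## 8.1 Examples

**The model (1).** Let $0<c_0<1$, let $\gamma>0$ be small, and let $F(u)$ be $1-u^2$, $1-u$ or $1+u$. After shifting $u$ by $1$, the front $(\tanh(\xi/2),0)$ satisfies (H1). For small $\beta$, (H2) follows from the proof of [GSU04, Proposition 2.2], which applies to all three choices because $F\ge0$ along the front.

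The only marginal modes are $\pm(1,0)$. Their group velocity is $0\ne c_0$, and $\gamma_{11}=3+\mathcal O(\gamma)$. So (H3) holds, and Theorems 2.3, 2.4 and 2.6 apply in all three cases of [GSU04].

**Spots in a planar Turing medium.** Let $\partial_tu=L_0u+f_0(u)$ have an exponentially localized travelling spot in $\mathbb R^2$, with velocity $(c_1,0)$, $c_1>0$. Assume that it is spectrally stable, with a gap apart from the two translation modes. For a fixed vector $e$ and any smooth $g$, consider

$$\partial_tu=L_0u+f_0(u)+we,\qquad\partial_tw=-(1+\Delta)^2w-w^3+\mu_1w+\mu_2g(u,w).$$

At $\mu=0$ the system is triangular. In $X_\beta$, the symbol of the second equation has real part at most $-c_1\beta+\mathcal O(\beta^2)$. So (H2) holds for small $\beta$.

We show that $w=0$ is stable. By compactness and Lemma 3.1, it suffices to prove that every bounded ancient solution of $\partial_tw=-(1+\Delta)^2w-w^3$ vanishes. Let $\rho=e^{-\langle x/R\rangle}$ and $y_R=\int\rho^2w^2$. Commuting $1+\Delta$ with $\rho$ produces first order terms with coefficients $\mathcal O(1/R)$, and $\|\nabla u\|_2\le C(\|(1+\Delta)u\|_2+\|u\|_2)$. For large $R$ this gives

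$$y_R'\le CR^{-2}y_R-2\int\rho^2w^4,\qquad y_R^2\le CR^2\int\rho^2w^4.$$

As in Step 5 above, $y_R\le C$ uniformly in $R$. Integrating in time and letting $R\to\infty$, we find $\int_{-\infty}^0\|w\|_4^4\,dt<\infty$. So there are $t_n\to-\infty$ with $|t_n|\,\|w(t_n)\|_4^4\to0$. With $R=|t_n|^{1/2}$ we get $\sup_{[t_n,0]}y_R\le Cy_R(t_n)\to0$, whence $w=0$.

The first equation is exponentially stable near $u=0$, so the rest state of the coupled system is stable. Theorems 2.3 and 2.4 apply. For small $\mu$, the spot travels through every small entire solution of the planar medium, although a whole circle of modes is marginal.

## 8.2 Proof of Theorem 2.7

The mechanism is a feedback loop. The pulse converts an incoming mode into an outgoing one, and the outgoing mode amplifies the next incoming waves.

Take a reaction-diffusion system for $u$ with an exponentially stable pulse $h_0$, written in the frame in which $h_0$ is at rest. We need an arc of its orbit that is traversed only once, and with nonzero speed. The leading edge of the FitzHugh-Nagumo pulse with small inhibitor diffusion is an example [AGJ90].

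After a translation, there are $x_0\in(0,1]$ and a smooth complex function $\Gamma$, vanishing near $u=0$, such that $\Gamma(h_0(x))=\zeta(x)e^{-2ix}$. Here $\zeta\ge0$ has compact support and equals $1$ on $[-x_0,0]$. Let $s=\gamma/10$, let $M$ be large, and append two complex equations:

$$\begin{aligned}
\partial_tA&=(\partial_x-i)^2A+s(\partial_x-i)A+(\mu+i)A-|A|^2A+\gamma|B|^2A,\\
\partial_tB&=(\partial_x+i)^2B-(\partial_x+i)B+(\mu+i)B-|B|^2B+\gamma|A|^2B+M\Gamma(u)A.
\end{aligned}$$

The pulse is $h=(h_0,0,0)$, with $c=0$. The marginal modes are $\pm(1,1)$ and $\pm(-1,1)$. Their group velocities are $-s$ and $1$, and the Landau coefficients are as stated.

Near the rest state, $u$ decays exponentially and $\Gamma(u)=0$. For $\mu=0$, the maximum principle then bounds $|A|$ and $|B|$ by a solution of $\dot y=-(1-\gamma)y^3$. So the rest state is stable.

The linearization at $h$ is triangular. The $A$-component of a bounded solution of $(\Lambda-\lambda)V\in\mathbb Ch'$ solves a homogeneous equation with constant coefficients. It is a plane wave present at both ends, so it vanishes if $V$ is outgoing. The same then holds for the $B$-component, and (H4) follows from the stability of $h_0$.

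Now put $u=h_0$, $A=e^{i(x+t)}a$ and $B=e^{i(t-x)}b$, with $a,b\ge0$. We obtain the cooperative system

$$\begin{aligned}
\partial_ta&=a_{xx}+sa_x+\mu a-a^3+\gamma b^2a,\\
\partial_tb&=b_{xx}-b_x+\mu b-b^3+\gamma a^2b+M\zeta a,
\end{aligned}\tag{31}$$

whose solutions are global because $\gamma<1$.

Choose a smooth convex function $\phi$ with $\phi'=-3$ for $x\le0$, $\phi(x)=x$ for large $x$, and $\phi''\le s$. Then $\phi\ge\max(x,0)$. Let $0\le\vartheta\le1$ be smooth, with $\vartheta=0$ for $x\le-x_0$ and $\vartheta=1$ for $x\ge0$. As long as $l(t)=l_0-st\ge2$, define

$$\underline a=s^{1/2}\big(l+\phi(x)\big)^{-1/2},\qquad\underline b=\tfrac12\vartheta(x)(l+x)^{-1/2}.$$

We check that this is a subsolution of (31) for $\mu\ge0$. With $y=l+\phi$,

$$\underline a_t-\underline a_{xx}-s\underline a_x+\underline a^3-\gamma\underline b^2\underline a\le\frac{\underline a}{y}\Big(\frac{3s}2+\frac{\phi''}2+\frac{s\phi'}2-\gamma\underline b^2y\Big).$$

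For $x\le0$, the first three terms in the bracket cancel. For $x\ge0$, we have $\underline b^2y\ge1/4$, so the bracket is at most $5s/2-\gamma/4=0$. Next, for $x\ge0$,

$$\underline b_t-\underline b_{xx}+\underline b_x+\underline b^3\le\frac{\underline b}{l+x}\Big(\frac s2-\frac12+\frac14\Big)\le0.$$

For $x\le-x_0$ the left-hand side vanishes. On $[-x_0,0]$ it is at most $Cl^{-1/2}\le M\underline a$, if $M$ is large independently of $l\ge2$.

The solution with data $(\underline a,\underline b)|_{t=0}$ starts at distance $\mathcal O(l_0^{-1/2})$ from $h$. By comparison, $b(0,t)\ge1/(2\sqrt2)>1/3$ at the time when $l(t)=2$. Since $l_0$ is arbitrary, the theorem is proved. □
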